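\documentclass[english,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{babel}
\usepackage{hyperref}

\newcommand{\dOmega}{{\partial\Omega}}
\newcommand{\veps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribed Monge-Amp\`ere boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak* closure and the norm closure of the set of
Monge-Amp\`ere boundary measures on every bounded hyperconvex domain. On bounded
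pseudoconvex domains with $C^2$ boundary we give a formula for these measures
and determine exactly which measures occur.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Cegrell and Kemppe \cite{CK}, extending work of Demailly \cite{Dem2}, attach a
measure $\mu_u$ on $\dOmega$ to each function $u$ in the class $\calF(\Omega)$
of a bounded hyperconvex domain. They prove that if $\Omega$ is B-regular, then
every finite positive measure on $\dOmega$ is a weak* limit of such measures. We
ask what happens without B-regularity, and which measures are obtained without
passing to a limit.

The first question is settled in Section \ref{sec_appr} for all bounded
hyperconvex domains. The nonzero measures $\mu_u$ have a common support and
common null sets, and these turn out to be the only obstructions to
approximation in the weak* topology and in norm, respectively.

The second question is settled for all bounded pseudoconvex domains with $C^2$
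boundary. In Section \ref{sec_weak} we prove that $\mu_u$ puts no mass on the
weakly pseudoconvex points, which Demailly showed for domains with a
plurisubharmonic defining function. This leads in Section \ref{sec_dens} to the
formula $\mu_u=N_u^n\lambda$, where $N_u$ is the lower normal derivative of $u$
and $\lambda$ is the Levi measure, and to a characterization of $\calF(\Omega)$
by $N_u$. In Section \ref{sec_range} we show that the nonzero $\mu_u$ are exactly
the finite measures having a strictly positive lower semicontinuous density with
respect to one fixed measure. The same holds for polydiscs. A final example shows
that this description is false on general hyperconvex domains, where we determine
only the two closures.

\section{Preliminaries}\label{sec_prel}

\noindent
Throughout, $\Omega\subset\mathbb C^n$, $n\ge2$, is a bounded hyperconvex domain,
$d^c=i(\bar\partial-\partial)$ and $\beta=dd^c|z|^2$. We write $PSH^-(\Omega)$
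for the nonpositive plurisubharmonic functions not identically $-\infty$, and
$\|\cdot\|$ for the total variation norm.

The class $\calE_0$ consists of the bounded plurisubharmonic functions on
$\Omega$ that tend to zero at $\dOmega$ and have finite Monge-Amp\`ere mass. The
limits of decreasing sequences in $\calE_0$ with bounded masses form the class
$\calF$, and $\calF^a$ is the subclass where $(dd^cu)^n$ vanishes on pluripolar
sets. Each class is a convex cone, and contains every $v\in PSH^-(\Omega)$ that
majorizes one of its elements. We also put
$$\calE_c=\{u\in\calE_0\cap C(\bar\Omega): u\neq0,\
\supp(dd^cu)^n\subset\subset\Omega\}.$$
A function in $\calE_c$ is maximal outside the support of its Monge-Amp\`ere
measure. The following results are due to Cegrell \cite{Ceg}; see also
\cite[Section 2]{CK}.

\begin{theorem}\label{th_ceg}
\begin{enumerate}[(a)]
\item Every nonzero $u\in PSH^-(\Omega)$ is the limit of a decreasing sequence in
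$\calE_c$.
\item Every finite positive measure on $\Omega$ vanishing on pluripolar sets is
$(dd^cu)^n$ for a unique $u\in\calF^a$.
\item If $u,v\in\calF^a$ and $(dd^cu)^n\le(dd^cv)^n$, then $u\ge v$.
\item If $u,v\in\calE_0$ and $T$ is a closed positive $(n-1,n-1)$-current, then
$\int_\Omega u\,dd^cv\wedge T=\int_\Omega v\,dd^cu\wedge T$, the value $-\infty$
being allowed.
\end{enumerate}
\end{theorem}

Let $u\in\calF$ and exhaust $\Omega$ by strictly pseudoconvex domains
$\Omega_j\subset\subset\Omega$. Let $u^j$ be the largest plurisubharmonic
function that is at most $u$ outside $\Omega_j$. The boundary measure $\mu_u$ is
the weak* limit of $(dd^cu^j)^n$ on $\bar\Omega$. For $s>0$ we write
$$m_{u,s}=(dd^c\max\{u,-s\})^n.$$
We need these facts from \cite[Sections 3 and 4]{CK}.

\begin{theorem}\label{th_ck}
Let $u,v,u_k\in\calF$.
\begin{enumerate}[(a)]
\item $\|\mu_u\|=\|m_{u,s}\|=\int_\Omega(dd^cu)^n$, and $\mu_{cu}=c^n\mu_u$ for
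$c\ge0$.
\item If $u\le v$, then $\mu_u\ge\mu_v$.
\item If $u_k\searrow u$, then $\mu_{u_k}\to\mu_u$ weak*.
\item If $u,v\in\calE_c$, then $a\mu_u\le\mu_v\le b\mu_u$ for some $a,b>0$.
\item If $u\in\calE_0\cap C(\bar\Omega)$, then $m_{u,s}\to\mu_u$ weak* on
$\bar\Omega$ as $s\to0$.
\item For $h\in PSH(\Omega)\cap C(\bar\Omega)$,
\begin{equation}\label{eq_pi}
\int_\dOmega h\,d\mu_u=\int_\Omega h\,(dd^cu)^n+
\int_\Omega(-u)\,dd^ch\wedge(dd^cu)^{n-1}.
\end{equation}
\end{enumerate}
\end{theorem}

The sequence in (c) is increasing, so it converges in norm. Fix
$\rho\in\calE_c$ and put
$$\sigma=\mu_\rho,\qquad S=\supp\sigma .$$
By Theorem \ref{th_ceg}(a) and (b)--(d) above, each nonzero $\mu_u$ is absolutely
continuous with respect to $\sigma$ and dominates a positive multiple of
$\sigma$. In particular its support is $S$.

Property (b) has a local form, compare \cite{Dem2}. If $V\subset\mathbb C^n$ is
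open and $u,v\in\calE_0\cap C(\bar\Omega)$, then
\begin{equation}\label{eq_loc}
u\le v\text{ on }V\cap\Omega\quad\Longrightarrow\quad
\mu_u\ge\mu_v\text{ on }V\cap\dOmega.
\end{equation}
Indeed, $\mu_u\ge\mu_{\max\{u,v\}}$, and the last measure equals $\mu_v$ on $V$
by (e).

Finally, let $u\in\calE_c$ and let $s$ be small. Then $m_{u,s}$ is carried by
$\{u=-s\}$. If $f$ is a difference of continuous plurisubharmonic functions on
$\Omega$ and $0<s'<s$, Demailly's Lelong-Jensen formula \cite[Theorem 1.7]{Dem2}
gives
\begin{equation}\label{eq_lj}
\int f\,dm_{u,s'}-\int f\,dm_{u,s}
=\int_{s'}^s dt\int_{\{u<-t\}}dd^cf\wedge(dd^cu)^{n-1}.
\end{equation}

\section{Approximation by the boundary measures $\mu_u$}\label{sec_appr}

\noindent
In this section no regularity of $\dOmega$ is assumed.

\begin{theorem}\label{th_appr}
Let $\Omega$ be a bounded hyperconvex domain.
\begin{enumerate}[(i)]
\item If $0\le f\in L^1(\sigma)$ and $\veps>0$, there is $u\in\calF^a$ such that
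$$\mu_u\ge f\sigma\quad\text{and}\quad\|\mu_u-f\sigma\|<\veps.$$
\item The norm closure of $\{\mu_u:u\in\calF\}$ is
$\{f\sigma:0\le f\in L^1(\sigma)\}$.
\item The weak* closure of $\{\mu_u:u\in\calF\}$ is the set of all finite
positive measures on $S$. Each of them is the limit of a sequence $\mu_{u_k}$.
\end{enumerate}
\end{theorem}

Applying (\ref{eq_pi}) to pluricomplex Green functions, one sees as in
\cite{CK} that functions in $PSH(\Omega)\cap C(\bar\Omega)$ attain their maximum
on $S$. A B-regular domain has such a function peaking at any given boundary
point, so there $S=\dOmega$ and (iii) reduces to \cite[Theorem 4.1]{CK}.

The idea of the proof is that a part of $m_{\rho,s}$ is hardly moved by the
sweeping when $s$ is small.

\begin{lemma}\label{l_sweep}
Let $u\in\calE_0$, $c>0$ and $\chi\in C(\bar\Omega)$ with $0\le\chi\le c^n$.
Define $w_s\in\calF^a$ by
$$(dd^cw_s)^n=(dd^cu)^n+\chi\,m_{\rho,s}.$$
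Then $u+c\rho\le w_s\le u$, and $\mu_{w_s}\to\mu_u+\chi\sigma$ weak* as $s\to0$.
\end{lemma}

\begin{proof}
Put $\rho_s=\max\{\rho,-s\}$. Theorem \ref{th_ceg}(c) gives
$u+c\rho_s\le w_s\le u$, so $w_s\in\calE_0$. Let $h$ be smooth and
plurisubharmonic near $\bar\Omega$, and for $v_1,\dots,v_n\in\calE_0$ put
$$I(v_1,\dots,v_n)=\int_\Omega(-v_1)\,dd^ch\wedge dd^cv_2\wedge\dots\wedge dd^cv_n,
\qquad I(v)=I(v,\dots,v).$$
By Theorem \ref{th_ceg}(d), $I$ is symmetric. Hence it is decreasing in each
variable. It is finite, since $I(v_1+\dots+v_n)<\infty$ by (\ref{eq_pi}).
Changing one variable at a time, we get
$$0\le I(w_s)-I(u)\le I(u+c\rho_s)-I(u)\le nc\,I(\rho_s,u+c\rho,\dots,u+c\rho).$$
The right hand side tends to $0$ by dominated convergence. Now (\ref{eq_pi}) and
Theorem \ref{th_ck}(e) show that
$$\int h\,d\mu_{w_s}=\int h\,(dd^cu)^n+\int h\chi\,dm_{\rho,s}+I(w_s)
\longrightarrow\int h\,d\mu_u+\int h\chi\,d\sigma.$$
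Differences of such functions $h$ are dense in $C(\bar\Omega)$ and the masses are
bounded, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_appr}]
We first show that $1_E\sigma$ is in the norm closure of
$\{\mu_u:u\in\calE_0\}$ for each Borel set $E\subset\dOmega$. Use Lemma
\ref{l_sweep} with $u=0$ and $c=1$. Since $w_s\ge\rho$, we have
$\mu_{w_s}=g_s\sigma$ with $0\le g_s\le1$. Because of this bound, the weak*
convergence implies that $\int_Ag_s\,d\sigma\to\int_A\chi\,d\sigma$ for all Borel
sets $A$. Hence
$$\int|g_s-1_E|\,d\sigma=\int_E(1-g_s)\,d\sigma+\int_{\dOmega\setminus E}g_s\,d\sigma
\longrightarrow\int|\chi-1_E|\,d\sigma,$$
and the limit can be made arbitrarily small by the choice of $\chi$.

For Borel functions $f\ge0$ let
$M(f)=\inf\{\|\mu_u\|:u\in\calF^a,\ \mu_u\ge f\sigma\}$. Then $M$ is increasing
and positively homogeneous, and
\begin{equation}\label{eq_sub}
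M(\sup_kf_k)\le\sum_kM(f_k).
\end{equation}
Indeed, suppose that $u_k\in\calF^a$, $\mu_{u_k}\ge f_k\sigma$ and
$\sum\|\mu_{u_k}\|<\infty$. The solution $u\in\calF^a$ of
$(dd^cu)^n=\sum(dd^cu_k)^n$ satisfies $u\le u_k$. Thus $\mu_u\ge f_k\sigma$ for
all $k$, while $\|\mu_u\|=\sum\|\mu_{u_k}\|$.

Fix $0<q<1$ and $\eta>0$, and let $E_0=E$. Given $E_k$, choose by the first step
a function in $\calE_0$ whose boundary measure $g_k\sigma$ satisfies
$\int|g_k-1_{E_k}|\,d\sigma<2^{-k}\eta$, and put $E_{k+1}=E_k\cap\{g_k<q\}$.
Then $\sigma(E_{k+1})\le2^{-k}\eta/(1-q)$, so $\sup_kg_k\ge q1_E$ almost
everywhere. By (\ref{eq_sub}),
$$qM(1_E)\le\sum_{k\ge0}\int g_k\,d\sigma\le\sigma(E)+\frac{2\eta}{1-q}+2\eta.$$
Letting $\eta\to0$ and then $q\to1$ gives $M(1_E)\le\sigma(E)$. For
$0\le f\in L^1(\sigma)$ we have
$f\le\sup_{j\in\mathbb Z}q^j1_{\{q^{j+1}<f\le q^j\}}$ almost everywhere, so
$M(f)\le q^{-1}\int f\,d\sigma$ by (\ref{eq_sub}). Letting $q\to1$ proves (i).
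Since every $\mu_u$ is absolutely continuous with respect to $\sigma$, (ii)
follows.

Every measure in the weak* closure is positive and carried by $S$. Conversely,
let $\mu$ be a finite positive measure on $S$. Split $S$ into finitely many
nonempty Borel sets $A_i$ of diameter less than $1/k$, and let $B_i$ be a ball of
radius $1/k$ centred in $A_i$. Then $\sigma(B_i)>0$, and the measures
$\sum_i\mu(A_i)\sigma(B_i)^{-1}1_{B_i}\sigma$ tend weak* to $\mu$ as
$k\to\infty$. Hence (iii) follows from (ii).
\end{proof}

\section{Weakly pseudoconvex points}\label{sec_weak}

\noindent
In this section and the next, $\Omega$ is a bounded pseudoconvex domain with
$C^2$ boundary. It is hyperconvex by \cite{DF1}. Let $\delta$ be the distance to
$\dOmega$, regarded as a function on $\Omega$, and let $r$ be the signed
distance. Then $r$ is $C^2$ near $\dOmega$ and $r=-\delta$ on $\Omega$. Write
$$dr\wedge d^cr\wedge(dd^cr)^{n-1}=L\,dV,\qquad
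\lambda=d^cr\wedge(dd^cr)^{n-1}|_{\dOmega}.$$
The function $L$ is continuous, and the \emph{Levi measure} $\lambda$ is $L$
times the surface measure. The strictly pseudoconvex points form the set
$\Sigma=\dOmega\cap\{L>0\}$, and $L=0$ on the compact set
$W=\dOmega\setminus\Sigma$.

\begin{theorem}\label{th_weak}
If $u\in\calF$, then $\mu_u(W)=0$.
\end{theorem}

Demailly \cite{Dem2} proved this for Green functions when $\Omega$ has a
plurisubharmonic defining function of class $C^2$. Wiklund \cite{Wik} has related
results for analytic polyhedra and products. In Demailly's situation each
$u\in\calE_c$ satisfies $-u\le C\delta$. In general this estimate fails badly, as
the worm domains of \cite{DF2} show. Lemma \ref{l_tight} says that it still holds
on most of each level set of $u$.

We use two standard facts. By Hopf's lemma, each nonzero $u\in PSH^-(\Omega)$
satisfies $u\le-c\delta$ for some $c>0$. By Oka's lemma $-\log\delta$ is
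plurisubharmonic, so on a collar $U=\{\delta<\delta_0\}$ the Levi form of $r$ is
nonnegative on $\ker\partial r$. Its value on an arbitrary vector $X$ is
therefore at least $-C|X||\partial r(X)|$. Hence there is a constant $C_*>0$ such
that, at each point of $U$,
\begin{equation}\label{eq_oka}
dd^cr\ge-\tau\,dr\wedge d^cr-C_*\tau^{-1}\beta,\qquad\forall\,\tau>0.
\end{equation}
The first lemma is a Chern-Levine-Nirenberg estimate on the layers
$\Lambda_t=\{t\le\delta\le2t\}$.

\begin{lemma}\label{l_layer}
There is a constant $C$, and for each $\eta>0$ an open set $V\supset W$, such
that
$$\int_{\Lambda_t}\beta\wedge(dd^cv)^{n-1}\le Ct^{1-n},\qquad
\int_{\Lambda_t\cap V}(dd^cv)^n\le\eta\,t^{-n}$$
for all small $t$, uniformly for $v\in PSH(\Omega)$ with $-1\le v\le0$.
\end{lemma}

\begin{proof}
Fix $\kappa\in C_0^\infty((\frac12,3))$ with $0\le\kappa\le1$ and $\kappa=1$ on
$[1,2]$. Let $\psi\in C_0^\infty(\mathbb C^n)$, $0\le\psi\le1$, and put
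$\chi=\psi\,\kappa(\delta/t)$. On $D_t=\{\delta<3t\}$ consider
$$\omega=dd^c(e^{r/t}+M|z|^2)
=e^{r/t}\bigl(t^{-1}dd^cr+t^{-2}dr\wedge d^cr\bigr)+M\beta,$$
where $M\ge2C_*+1$. By (\ref{eq_oka}) with $\tau=1/(2t)$,
$$\omega\ge\tfrac12e^{-3}t^{-2}dr\wedge d^cr+(M-2C_*)\beta.$$
Together with (\ref{eq_oka}) and the definition of $\omega$, this shows that
$t^{-2}dr\wedge d^cr$ and $\pm t^{-1}dd^cr$ are bounded above by a fixed multiple
of $\omega$. Choose $M$, depending on $\psi$ but not on $t$, so large that
$d\psi\wedge d^c\psi\le\omega$ and $dd^c\psi\le\omega$. By the Cauchy-Schwarz
inequality, $d\chi\wedge d^c\chi$ and $dd^c\chi$ are bounded above by a fixed
multiple of $\omega$. Thus
$$dd^c\chi^{2p}\le C_1\chi^{2p-2}\omega,\qquad1\le p\le n,$$
with $C_1$ independent of $t$ and $\psi$. For a closed positive
$(n-1,n-1)$-current $R$ on $D_t$ we get
$$\int\chi^{2p}dd^cv\wedge R=\int(v+1)\,dd^c\chi^{2p}\wedge R
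\le C_1\int_{\supp\chi}\chi^{2p-2}\omega\wedge R.$$
Repeating this $k$ times gives
\begin{equation}\label{eq_cln}
\int\chi^{2k}(dd^cv)^k\wedge\beta^{n-k}\le
C_1^k\int_{D_t\cap\supp\psi}\omega^k\wedge\beta^{n-k}.
\end{equation}
Since $(dr\wedge d^cr)^2=0$, we have
$$\omega^{n-1}\wedge\beta=O(t^{-n})\,dV,\qquad
\omega^n=\bigl(ne^{nr/t}t^{-n-1}L+O(t^{-n})\bigr)\,dV,$$
where the implied constants depend on $M$. Also, the volume of $D_t$ is at most
$C_2t$. The first estimate follows from (\ref{eq_cln}) with $k=n-1$ and $\psi=1$
on $\bar\Omega$. For the second, take $k=n$ and let $\psi$ be equal to $1$ on a
neighbourhood $V$ of $W$ and supported where $nC_1^nC_2|L|<\eta/2$. The right
hand side of (\ref{eq_cln}) is then at most $t^{-n}(\eta/2+O(t))$.
\end{proof}

\begin{lemma}\label{l_tight}
Let $u\in\calE_c$ and $\veps>0$. Then there is $c>0$ such that
$m_{u,s}(\{\delta\le cs\})\le\veps$ for all small $s$.
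\end{lemma}

\begin{proof}
Decrease $\delta_0$ so that $(dd^cu)^n=0$ on $U$. Put $T=(dd^cu)^{n-1}$,
$\nu=\beta\wedge T$ and $\gamma=1/(2n)$. We claim that
\begin{equation}\label{eq_fin}
\int_\Omega(-u)\,d\nu<\infty,\qquad\int_U\delta^{1-\gamma}\,d\nu<\infty.
\end{equation}
The first statement follows from (\ref{eq_pi}) with $h=|z|^2$. It also takes care
of the part of the second integral where $\delta^{1-\gamma}\le-u$. Let
$b=(2t)^{1-\gamma}$. The set $\Lambda_t\cap\{-u<\delta^{1-\gamma}\}$ lies in the
open set $\{u>-b\}$, on which $u=b\max\{u/b,-1\}$. By Lemma \ref{l_layer} its
contribution is at most $Cb^nt^{1-n}=C't^{1/2}$. Summing over $t=2^{-j}$ proves
the claim.

We compare $u$ with a Lipschitz modification of the function
$-\delta^{1-\gamma}$, the type of function used in \cite{DF1}. For $A,a>0$ put
$$\phi(x)=A\int_0^x\frac{dy}{a+y^\gamma},\qquad w=-\phi(\delta)\ \text{ on }U.$$
The point of this choice is that
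$\phi'(x)^2/|\phi''(x)|=A\gamma^{-1}x^{1-\gamma}$ does not depend on $a$. By
(\ref{eq_oka}) with $\tau=|\phi''(\delta)|/\phi'(\delta)$,
$$dd^cw=\phi'(\delta)\,dd^cr+|\phi''(\delta)|\,dr\wedge d^cr\ge-q\beta,
\qquad q=C_*\gamma^{-1}A\delta^{1-\gamma}.$$
Let $G=\{z\in U:w\ge u\}$. As $a\searrow0$, the sets $G$ decrease to a subset of
$\{A\delta^{1-\gamma}\le-u\}$. By the second part of (\ref{eq_fin}),
$$\lim_{a\to0}\int_Gq\,d\nu\le
C_*\gamma^{-1}\int_{\{A\delta^{1-\gamma}\le-u\}}(-u)\,d\nu.$$
By the first part, the right hand side tends to $0$ as $A\to\infty$. We can
therefore fix first $A$ and then $a$ so that
$$\int_Gq\,d\nu\le\veps/2\qquad\text{and}\qquad\phi(\delta_0/2)>\sup|u|.$$
The second condition makes $G$ relatively closed in $\Omega$.

Let $f=\max\{w,u\}-u$ on $U$ and $f=0$ on $\Omega\setminus U$. Then $f$ is
continuous, $0\le f\le-u$, and $f+u+C|z|^2$ is plurisubharmonic on $\Omega$ for
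large $C$. Moreover,
$$dd^cf\wedge T\ge-1_G\,q\,\nu.$$
Indeed, $f=0$ on the open set $\Omega\setminus G$. On $U$ we have
$dd^cu\wedge T=0$, the function $q$ is continuous, and $\max\{w,u\}+q_0|z|^2$ is
plurisubharmonic on each open set where $q$ is less than the constant $q_0$.

Now (\ref{eq_lj}) gives, for small $s$ and $0<s'<s$,
$$\int f\,dm_{u,s}\le\int f\,dm_{u,s'}+\frac{\veps s}2
\le s'\|\mu_u\|+\frac{\veps s}2.$$
Letting $s'\to0$, we get $\int f\,dm_{u,s}\le\veps s/2$. Put $c=a/(2A)$. Since
$\phi(x)\le Ax/a$, we have $f\ge s/2$ on $\{u=-s\}\cap\{\delta\le cs\}$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_weak}]
It suffices to show that $\sigma(W)=0$. Given $\veps>0$, take $c$ from Lemma
\ref{l_tight} with $u=\rho$. By Hopf's lemma, $m_{\rho,s}$ is carried by
$\{\delta\le Cs\}$. The set $\{cs\le\delta\le Cs\}$ is covered by the layers
$\Lambda_t$ with $t=2^jcs$, $0\le j<J$, where $J$ is independent of $s$. Take $V$
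from Lemma \ref{l_layer} with $\eta=\veps c^n/J$, and apply that lemma to
$v=\max\{\rho/s,-1\}$. For small $s$ this gives
$$m_{\rho,s}(V)\le\veps+Js^n\eta\,(cs)^{-n}=2\veps.$$
Since $V$ is open,
$\sigma(W)\le\sigma(V)\le\liminf_{s\to0}m_{\rho,s}(V)\le2\veps$.
\end{proof}

\section{A formula for the boundary measures $\mu_u$}\label{sec_dens}

\noindent
For $u\in PSH^-(\Omega)$ and $\xi\in\Sigma$ define
$$N_u(\xi)=\liminf_{\Omega\ni z\to\xi}\frac{-u(z)}{\delta(z)}\in[0,+\infty].$$
This is a lower semicontinuous function on $\Sigma$.

\begin{theorem}\label{th_dens}
Let $\Omega$ be a bounded pseudoconvex domain with $C^2$ boundary and let
$u\in PSH^-(\Omega)$. Then $u\in\calF$ if and only if
$\int_\Sigma N_u^n\,d\lambda<\infty$, and in that case
$$\mu_u=N_u^n\,\lambda.$$
In particular, $\mu_u$ is absolutely continuous with respect to the surface
measure, and $S=\bar\Sigma$.
\end{theorem}

Let $\calR$ be the convex cone of all $u\in\calE_0\cap C(\bar\Omega)$ such that
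$-u/\delta$ has a finite limit at every point of $\Sigma$. For $u\in\calR$ the
function $N_u$ is continuous, and it depends additively on $u$. We need three
lemmas. In the first we compare a maximal function with slightly moved copies of
itself, a device that goes back to Walsh \cite{Wal} and Bedford and Taylor
\cite{BT}.

\begin{lemma}\label{l_normal}
$\calE_c\subset\calR$.
\end{lemma}

\begin{proof}
Let $u\in\calE_c$ and $\xi\in\Sigma$. Choose local holomorphic coordinates in
which $\xi=0$ and $\Omega$ is given by $x>\phi(p)$. Here $x=\re z_1$, $p$ denotes
the other real coordinates, and $\phi$ is a $C^2$ function with $\phi(0)=0$,
$d\phi(0)=0$ and positive definite real Hessian. The quotient of the boundary
distances in the two coordinate systems has a positive limit at $\xi$, so we may
compute $\delta$ in the new coordinates. Put $Q=-u/\delta$.

For $\zeta\in\dOmega$ near $0$, let $\mathbf n_\zeta$ be the inner unit normal.
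Choose affine maps $A_\zeta$ with unitary linear part, depending continuously on
$\zeta$, such that $A_0$ is the identity and
$A_\zeta(te_1)=\zeta+t\mathbf n_\zeta$. In a fixed neighbourhood of $0$ the set
$A_\zeta^{-1}(\Omega)$ is given by $x>\phi_\zeta(p)$, where $\phi_\zeta(0)=0$,
$d\phi_\zeta(0)=0$ and $\phi_\zeta\to\phi$ in $C^2$ as $\zeta\to0$. Fix small
$c,R>0$ and $0<h<cR^2$ such that, for all $\zeta$ near $0$, the function
$\phi_\zeta-c|p|^2$ is convex for $|p|\le R$ and $u_\zeta=u\circ A_\zeta$ is
maximal on
$$D_\zeta=\{|p|<R,\ \phi_\zeta(p)<x<h\}.$$
The boundary of $D_\zeta$ consists of a part where $x=h$ and a part where
$u_\zeta=0$ and $x\ge0$. By maximality $u_\zeta\ge-Cx$, with $C=\sup|u|/h$. Hence
$Q\le C$ near $0$.

Let $\veps>0$. For $0<\kappa<1$ we have
$\phi(\kappa p)\le\kappa\phi(p)-c\kappa(1-\kappa)|p|^2$. Since
$|\phi_\zeta(p)-\phi(p)|\le o(1)|p|^2$ as $\zeta\to0$, it follows that
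$\kappa D_{\zeta'}\subset D_\zeta$ for all $\zeta,\zeta'$ in a neighbourhood $V$
of $0$ in $\dOmega$, depending on $\kappa$. Choose first $\kappa$ close to $1$ and
then $V$ small. By uniform continuity of $u$ we then also have
$u_\zeta(\kappa z)\le u_{\zeta'}(z)+\veps h$ on $\bar D_{\zeta'}$. Therefore
$$u_\zeta(\kappa z)-\veps x\le u_{\zeta'}(z)$$
on $\partial D_{\zeta'}$, and by maximality on $D_{\zeta'}$. Taking $z=te_1$
gives
\begin{equation}\label{eq_equi}
Q(\zeta'+t\mathbf n_{\zeta'})\le Q(\zeta+\kappa t\mathbf n_\zeta)+\veps,
\qquad\zeta,\zeta'\in V,\quad t>0\text{ small}.
\end{equation}

Let $\ell=\liminf_{z\to0}Q(z)$. Choose $z_j\to0$ with $Q(z_j)<\ell+\veps$ and put
$t_j=\delta(z_j)/\kappa$. By (\ref{eq_equi}) there is a ball $B$ centred at $0$
such that $Q\le\ell+2\veps$ on $\bar B\cap\{\delta=t_j\}$ for all large $j$. We
take $B$ so small that, on $\bar B\cap\Omega$, $u$ is maximal, $Q\le C$, and
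$\varrho=-\delta+K\delta^2$ is negative and uniformly strictly plurisubharmonic
for a suitable $K$. Let $\psi\ge0$ be smooth with $\psi=0$ near $0$ and $\psi=1$
on $\partial B$. Choose $K_1>0$ so that $K_1\varrho-\psi$ is plurisubharmonic on
$B\cap\Omega$. For large $j$ the inequality
$$(\ell+3\veps)\varrho+Ct_j(K_1\varrho-\psi)\le u$$
holds on the boundary of $B\cap\{\delta<t_j\}$. Indeed, it is trivial on
$\dOmega$, the first term is at most $u$ where $\delta=t_j$, and the second term
is at most $u$ on $\partial B$. By maximality it holds inside as well. Hence
$\limsup_{z\to0}Q(z)\le\ell+3\veps+CK_1t_j$. Let $j\to\infty$ and $\veps\to0$.
\end{proof}

\begin{lemma}\label{l_model}
For each $\xi\in\Sigma$ there are $v\in\calR$ and $C,K>0$ such that
$v\ge C\rho$, the function $r+Kr^2$ is strictly plurisubharmonic near $\xi$, and
$v=r+Kr^2$ at all points of $\Omega$ near $\xi$.
\end{lemma}

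\begin{proof}
By Hopf's lemma we can choose $C$ with $CN_\rho(\xi)>1$. Let $B$ be a ball
centred at $\xi$ with $\bar B\cap\dOmega\subset\Sigma$. By Lemma \ref{l_normal}
there is a smooth function $h>0$ with $h=1$ near $\xi$ and $h>CN_\rho$ on
$\partial B\cap\dOmega$. For large $K$, the function $\varrho=hr+K(hr)^2$ is
strictly plurisubharmonic near $\bar B\cap\dOmega$. Take $t$ so small that
$\varrho$ is negative and strictly plurisubharmonic on
$P=\bar B\cap\{\delta\le t\}$ and $\varrho<C\rho$ on $P\cap\partial B$. Then take
$s>0$ with $\varrho<-s$ on $P\cap\{\delta=t\}$. Put
$$v=\max\{C\rho,-s,\varrho\}\ \text{ on }P,\qquad
v=\max\{C\rho,-s\}\ \text{ on }\Omega\setminus P.$$
This function is continuous and plurisubharmonic, and $C\rho\le v<0$. The
quotient $-v/\delta$ tends to $\min\{CN_\rho,h\}$ on $\bar B\cap\Sigma$ and to
$CN_\rho$ on the rest of $\Sigma$. Near $\xi$ we have $v=\varrho=r+Kr^2$.
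\end{proof}

\begin{lemma}\label{l_mono}
If $u_k\in\calR$ and $u_k\searrow u\in PSH^-(\Omega)$, then
$N_{u_k}\nearrow N_u$ on $\Sigma$.
\end{lemma}

\begin{proof}
Clearly $N_{u_k}$ is increasing and at most $N_u$. Let $0<A<N_u(\xi)$. Choose a
small ball $B(a,R)\subset\Omega$, tangent to $\dOmega$ at $\xi$, on which
$u<-A\delta$, and let $0<t<R$. On the sphere $|z-a|=R-t$ we have $u<-At$. By
compactness, the same holds for $u_k$ when $k$ is large. The maximum principle on
complex lines through $a$ gives
$$u_k(z)\le-At\,\frac{\log(R/|z-a|)}{\log(R/(R-t))},\qquad R-t\le|z-a|<R.$$
Since $u_k\in\calR$, we may compute $N_{u_k}(\xi)$ along the radius ending at
$\xi$. Thus $\lim_kN_{u_k}(\xi)\ge At/(R\log(R/(R-t)))$, and the right hand side
tends to $A$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_dens}]
Let $\xi\in\Sigma$ and take $v$ from Lemma \ref{l_model}. Near $\xi$, the function
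$v$ is $C^2$ up to the boundary with $dv\ne0$. So there, for small $s$,
$$m_{v,s}=1_{\{v>-s\}}(dd^cv)^n+d^cv\wedge(dd^cv)^{n-1}|_{\{v=-s\}}.$$
(This follows by approximating $\max\{v,-s\}$ with smooth convex increasing
functions of $v$; compare \cite{Dem1}.) On $\dOmega$ the form
$d^cv\wedge(dd^cv)^{n-1}$ restricts to $\lambda$. Letting $s\to0$, we get
$\mu_v=\lambda$ near $\xi$.

Suppose that $u\in\calR$, $u\ne0$, and let $0<\veps<N_u(\xi)$. Near $\xi$ we have
$(N_u(\xi)+\veps)v\le u\le(N_u(\xi)-\veps)v$. By (\ref{eq_loc}),
$$(N_u(\xi)-\veps)^n\lambda\le\mu_u\le(N_u(\xi)+\veps)^n\lambda$$
in a neighbourhood of $\xi$. Since $N_u$ is continuous and $\xi,\veps$ are
arbitrary, $\mu_u=N_u^n\lambda$ on $\Sigma$. By Theorem \ref{th_weak}, $\mu_u$ has
no other mass. In particular $\sigma=N_\rho^n\lambda$, so $S=\bar\Sigma$.

For a general nonzero $u\in PSH^-(\Omega)$, take $u_k\in\calE_c$ with
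$u_k\searrow u$. By Lemmas \ref{l_normal} and \ref{l_mono},
$$\int_\Omega(dd^cu_k)^n=\int_\Sigma N_{u_k}^n\,d\lambda\nearrow
\int_\Sigma N_u^n\,d\lambda.$$
If the limit is finite, then $u\in\calF$ by definition. If $u\in\calF$, then
$\mu_{u_k}=N_{u_k}^n\lambda$ increases to the finite measure $\mu_u$, so
$\mu_u=N_u^n\lambda$.
\end{proof}

Let $g_z$ be the pluricomplex Green function with pole at $z$. By \cite{Dem2} we
have $\max\{g_z,-1\}\in\calE_c$ and $(dd^cg_z)^n$ is $(2\pi)^n$ times the point
mass at $z$. So Lemma \ref{l_normal}, Theorem \ref{th_dens} and (\ref{eq_pi}) give
the following.

\begin{corollary}
The limit $P(z,\xi)=\lim_{\zeta\to\xi}-g_z(\zeta)/\delta(\zeta)$ exists for
$\xi\in\Sigma$ and is positive and continuous in $\xi$. For
$h\in PSH(\Omega)\cap C(\bar\Omega)$,
$$(2\pi)^nh(z)=\int_\Sigma h\,P(z,\cdot)^n\,d\lambda+
\int_\Omega g_z\,dd^ch\wedge(dd^cg_z)^{n-1}.$$
\end{corollary}

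This form of Demailly's representation formula was obtained for smooth strongly
convex domains in \cite{BPT} and for smooth strongly pseudoconvex domains in
\cite{BST}. Convex domains of finite type and $C^2$ strongly convex domains are
treated in \cite{ABF}. Those papers also study $P$ as a function of $z$, which we
do not.

\section{The set of all boundary measures}\label{sec_range}

\noindent
We can now say exactly which measures occur.

\begin{theorem}\label{th_range}
Let $\Omega$ be a bounded pseudoconvex domain with $C^2$ boundary, or the unit
polydisc. For a nonzero measure $\mu$ on $\dOmega$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\mu=\mu_u$ for some $u\in\calF$.
\item $\mu=f\sigma$, where $f:S\to(0,+\infty]$ is lower semicontinuous and
$\int f\,d\sigma<\infty$.
\end{enumerate}
In the $C^2$ case, $u$ can be chosen in $\calE_0\cap C(\bar\Omega)$.
\end{theorem}

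If $\Omega$ is strictly pseudoconvex, then $\sigma$ has a positive continuous
density with respect to the surface measure, and may be replaced by it in (ii).
For the polydisc, $\sigma$ may be replaced by the Haar measure on $\T^n$. For the
unit disc in $\mathbb C$ the theorem is due to Poletsky and Shrestha \cite{PS}. We
use successive approximation from below as they do. In their case $\mu_u$ depends
linearly on $u$ and is given by the Poisson kernel. In the $C^2$ case we use
instead the additivity of $N_u$ and the next lemma.

\begin{lemma}\label{l_block}
Suppose that $\dOmega$ is $C^2$. Let $b\ge0$ be continuous with compact support
in $\Sigma$, and let $\veps>0$. Then there is $w\in\calR$ with $w\ge-\veps$ and
$|N_w/N_\rho-b|\le\veps$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sigma$ and take $v$ from Lemma \ref{l_model}. Let $V$ be a
neighbourhood of $\xi$ such that $V\cap\Omega\subset U$ and $dd^cv\ge c\beta$ on
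$V\cap\Omega$, where $c>0$. For a real $a\in C_0^\infty(V)$ and
$\theta=(e^{kr}-1)/k$ we have
$$dd^c(a^2\theta)=e^{kr}\bigl(a^2dd^cr+ka^2dr\wedge d^cr
+2a(da\wedge d^cr+dr\wedge d^ca)\bigr)+\theta\,dd^ca^2.$$
By (\ref{eq_oka}) with $\tau=k/2$ and the Cauchy-Schwarz inequality, the
expression in large parentheses is at least
$-k^{-1}(2C_*a^2\beta+8\,da\wedge d^ca)$. Since $|\theta|\le1/k$ on $\Omega$, it
follows that $dd^c(a^2\theta)\ge-C_ak^{-1}\beta$ there. Given $\eta>0$, the
function $w=\eta v+a^2\theta$ is therefore plurisubharmonic for large $k$. It is
negative, and since $\theta\ge-\delta$ it majorizes a multiple of $\rho$ by
Hopf's lemma. Hence $w\in\calR$, and
$$0\le N_w-a^2=\eta N_v\le\eta CN_\rho\quad\text{on }\Sigma.$$

By a partition of unity, $bN_\rho$ is a uniform limit on $\Sigma$ of finite sums
of such squares $a^2$. Since $\inf_\Sigma N_\rho>0$, a finite sum $w$ of the
functions just constructed satisfies $|N_w/N_\rho-b|\le\veps$. Finally replace $w$
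by $\max\{w,-\veps\}$, which does not change $N_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_range} when $\dOmega$ is $C^2$]
Assume (i). By Theorem \ref{th_dens} and Lemma \ref{l_normal}, $\mu=f\sigma$ where
$f=(N_u/N_\rho)^n$ is lower semicontinuous on $\Sigma$. For some $c>0$ we have
$u\le c\rho$ on $\supp(dd^c\rho)^n$, hence on $\Omega$ by maximality. So
$f\ge c^n$, and we extend $f$ to $S=\bar\Sigma$ by taking lower limits.

Assume (ii) and put $F=f^{1/n}$. Since $S$ is compact, $\inf F>0$. Choose
continuous functions $F_k\ge0$ with compact support in $\Sigma$ that increase to
$F$ on $\Sigma$. Starting from $u_0=0$, we construct $u_k\in\calR$ such that
$G_k=N_{u_k}/N_\rho$ satisfies $\inf_\Sigma(F-G_k)>0$. Given $u_k$, choose
$0<\veps_k\le2^{-k}$ with $G_k\le F-2\veps_k$. Apply Lemma \ref{l_block} to
$b=\max\{F_k-G_k-2\veps_k,0\}$ and $\veps_k$, and put $u_{k+1}=u_k+w$. Then
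$$F_k-3\veps_k\le G_{k+1}\le F-\veps_k,$$
so the construction continues and $G_k\to F$. The sequence $u_k$ decreases
uniformly to a function $u\in PSH^-(\Omega)\cap C(\bar\Omega)$ vanishing on
$\dOmega$, and $N_u=FN_\rho$ by Lemma \ref{l_mono}. By Theorem \ref{th_dens},
$u\in\calF$ and $\mu_u=f\sigma$. In particular $u$ has finite mass, so
$u\in\calE_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_range} for the polydisc]
Take $\rho=\max\{\log|z_1|,\dots,\log|z_n|,-1\}$. For $s<1$ the measure
$m_{\rho,s}$ is invariant under $\T^n$ and carried by $e^{-s}\T^n$. Thus $\sigma$
is a multiple of the Haar measure on $S=\T^n$. For $\theta\in\T^n$ write
$u^\theta(z)=u(\theta_1z_1,\dots,\theta_nz_n)$.

Suppose that $\mu_u=g\sigma$ with $g\le C$, and that for each $\veps>0$ there is a
symmetric neighbourhood $V_\veps$ of the identity in $\T^n$ with
\begin{equation}\label{eq_rot}
u^\theta\ge(1+\veps)u,\qquad\forall\,\theta\in V_\veps.
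\end{equation}
Theorem \ref{th_ck}(b) gives $g^\theta\le(1+\veps)^ng$ almost everywhere, so
$\|g^\theta-g\|_{L^\infty}\le C((1+\veps)^n-1)$ for $\theta\in V_\veps$. By
convolution, $g$ has a continuous representative, whose modulus of continuity
depends only on $C$ and the sets $V_\veps$.

Let $u\in\calE_c$, and let $K\subset\Omega$ be a closed polydisc centred at $0$
containing $\supp(dd^cu)^n$. For suitable $V_\veps$, (\ref{eq_rot}) holds on $K$
by continuity, and then on $\Omega$ since $u^\theta$ is maximal outside $K$. So
$\mu_u$ has a positive continuous density. In particular the choice of $\rho$ does
not affect (ii). Taking increasing limits, we see that (i) implies (ii).

Assume (ii), and choose continuous functions $0<f_1<f_2<\cdots$ on $\T^n$ tending
to $f$. Starting from $u_0=0$ and $g_0=0$, we construct $u_k\in\calE_0$, each
majorizing a multiple of $\rho$, with
$$(dd^cu_k)^n=\sum_{j=1}^k\chi_j\,m_{\rho,s_j},\qquad
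\mu_{u_k}=g_k\sigma,\qquad f_k<g_k<f_{k+1},$$
where $g_k$ is continuous and $0<\chi_j\in C(\bar\Omega)$. Given $u_{k-1}$, let
$\chi_k$ be a positive continuous extension of $\frac12(f_k+f_{k+1})-g_{k-1}$.
Let $w_s$ be given by Lemma \ref{l_sweep} for $u_{k-1}$ and $\chi_k$. For $\theta$
near the identity we have $\chi_j^\theta\le(1+\veps)^n\chi_j$ for all $j\le k$. By
Theorem \ref{th_ceg}(c), $w_s$ then satisfies (\ref{eq_rot}) with $V_\veps$
independent of $s$. Also $w_s\ge C\rho$ with $C$ independent of $s$. The densities
of $\mu_{w_s}$ are thus uniformly bounded and equicontinuous. By Lemma
\ref{l_sweep} they tend to $\frac12(f_k+f_{k+1})$ weakly, hence uniformly. So we
may take $u_k=w_s$ with $s=s_k$ small.

The measure $\sum_{j\ge1}\chi_jm_{\rho,s_j}$ has mass at most $\int f\,d\sigma$
and vanishes on pluripolar sets. By Theorem \ref{th_ceg}(b) and (c), the
decreasing sequence $u_k$ is bounded below by a function in $\calF$. Its limit $u$
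is therefore in $\calF$, and $\mu_u=f\sigma$.
\end{proof}

Unlike Theorem \ref{th_appr}, Theorem \ref{th_range} does not extend to all
hyperconvex domains.

\begin{example}
Let $B$ be a Blaschke product whose zeros accumulate at every point of $\T$. Its
cluster set at each point of $\T$ is the closed unit disc \cite[Chapter II,
Section 6]{Gar}. We also write $B$ for its radial limits. Their essential range on
every open arc is all of $\T$. Otherwise, for some $b\in\T$, the Poisson formula
would give $\limsup\re(\bar bB)<1$ at the points of the arc. Consequently,
\begin{equation}\label{eq_dense}
\{(z,w,B(z)):(z,w)\in E\}\text{ is dense in }\T^3
\end{equation}
whenever $E\subset\T^2$ has full measure.

Let $\Phi(z,w)=(z,w+B(z))$ and
$$\Omega=\Phi(\mathbb D^2)=\{(z,w):|z|<1,\ |w-B(z)|<1\}.$$
This is a bounded hyperconvex domain, and $u\mapsto u\circ\Phi^{-1}$ maps the
classes $\calF$ and $\calE_c$ of the bidisc onto those of $\Omega$. The map $\Phi$
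is also defined almost everywhere on $\T^2$, with Borel inverse
$(z,w)\mapsto(z,w-B(z))$. We claim that
$$\mu_{u\circ\Phi^{-1}}=\Phi_*\mu_u,\qquad\forall\,u\in\calF(\mathbb D^2).$$
By norm convergence it is enough to treat $u\in\calE_c$. For $t<1$ put
$B_t(z)=B(tz)$ and $\Phi_t(z,w)=(z,w+B_t(z))$. Apply (\ref{eq_lj}) to the
plurisubharmonic function $|B_{t'}-B_t|^2$, and let $s'\to0$ and then $t'\to1$.
This gives
$$\int|B-B_t|^2\,dm_{u,s}\le\int|B-B_t|^2\,d\mu_u$$
for all small $s$, and the right hand side tends to $0$ as $t\to1$. For a
Lipschitz function $\varphi$ we may therefore let $t\to1$ in the relation
$\lim_{s\to0}\int\varphi\circ\Phi_t\,dm_{u,s}=\int\varphi\circ\Phi_t\,d\mu_u$,
which proves the claim.

We may thus take $\sigma=\Phi_*\sigma_0$, where $\sigma_0$ is the Haar measure on
$\T^2$. By (\ref{eq_dense}), $S=\T\times\{|w|\le2\}$. By Theorem \ref{th_range},
the nonzero boundary measures of $\Omega$ are the measures $\Phi_*(g\sigma_0)$
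with $g$ positive, lower semicontinuous and integrable. We show that both
implications of that theorem fail on $\Omega$.

The function $f=3+\re w$ is positive and continuous on $S$. If $f\sigma$ were a
boundary measure, then $\re B(z)=f\circ\Phi-3-\re w$ would agree almost everywhere
on $\T^2$ with a lower semicontinuous function. By (\ref{eq_dense}) this function
would be at most $-1$ everywhere, so $B=-1$, which is false.

On the other hand, $\Phi_*((2+\re w)\sigma_0)$ is a boundary measure. Suppose that
it has a lower semicontinuous density $f$ with respect to $\sigma$. Then
$f(z,w+B(z))=2+\re w$ almost everywhere on $\T^2$. By (\ref{eq_dense}),
$f(z,a+b)\le2+\re a$ for all $z,a,b\in\T$. Taking $a=B(z)$ and $b=w$, we get
$\re w\le\re B(z)$ almost everywhere, which contradicts (\ref{eq_dense}).
\end{example}

\end{document}
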